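\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}

\title[Sharp Period Rigidity]{Sharp Period Rigidity for Lagrangian
Self-Similar Submanifolds with Legendrian Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Ma and Yao showed that a compact Lagrangian solution of
\(H+\kappa x^\perp=0\) in the unit ball of \(\C^n\) with Legendrian boundary is
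an equatorial disk if its relative Liouville class vanishes. For \(\kappa\le n\)
we prove that it suffices for the relative periods to lie in \(L\Z\), with \(L\)
above an explicit optimal constant. It follows that self-shrinkers
(\(\kappa=1\)) and self-expanders with connected Legendrian boundary are
equatorial disks, with no exactness or capillary hypothesis. We show that the
same statement is false for minimal submanifolds in every dimension \(n\ge2\).
In particular, \(\mathbb B^4\) contains embedded minimal Lagrangian surfaces of
every genus with connected Legendrian boundary.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Nitsche~\cite{Nitsche} and Fraser--Schoen~\cite{FS}, free
boundary minimal disks in a Euclidean ball are flat. Li, Wang and
Weng~\cite{LWW} proposed a Lagrangian version of this problem, in which the
boundary is Legendrian in the unit sphere. The outward conormal then has the
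form \(\sin\theta\,x+\cos\theta\,Jx\), and the boundary is called
\emph{capillary} if \(\theta\) is locally constant. Minimal capillary disks and
annuli in \(\mathbb B^4\) were classified in \cite{LWW} and by Luo and
Sun~\cite{LS}.

In this paper \(n\ge2\), and \(M^n\) is compact and connected with
\(\partial M\ne\emptyset\). For \(\kappa\in\R\), a \emph{\(\kappa\)-solution} is a
smooth Lagrangian immersion \(x:M\to\C^n\) such that
\[
 H+\kappa x^\perp=0,\qquad x(M^\circ)\subset\mathbb B^{2n},\qquad
 x|_{\partial M}\text{ is Legendrian in }\mathbb S^{2n-1}.
\]
The values \(\kappa=0,1,-1\) give minimal submanifolds, self-shrinkers and
self-expanders. We call \(x\) \emph{flat} if it is a diffeomorphism onto
\(\Pi\cap\overline{\mathbb B}^{2n}\) for a Lagrangian linear subspace \(\Pi\).

The Liouville form \(\lambda=\langle Jx,dx\rangle\) is closed and pulls back to
zero on \(\partial M\). Its integrals over closed curves, and over arcs with ends
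on \(\partial M\), generate the group \(\Per(x)\subset\R\) of \emph{relative
periods}. The main theorem of Gao, Ma and Yao \cite[Theorem~1.1]{GMY} can be
stated as
\begin{equation}\label{eq:GMY}
 \Per(x)=\{0\}\quad\Longrightarrow\quad x\text{ is flat}.
\end{equation}
They also proved flatness when \(\partial M\) is connected and either \(x\) is
exact or the boundary is capillary. Gao, Luo, Ma and Yin~\cite{GLMY} then
classified the capillary solutions for \(\kappa\in\{-1,0,1\}\): these have at
most two boundary components, and are flat or are products of the type found by
Anciaux~\cite{Anciaux}. We make no capillary assumption here.

Our first result replaces the vanishing in \eqref{eq:GMY} by an optimal gap. Put
\begin{equation}\label{eq:ell}
 \chi(\rho)=\rho^ne^{-\kappa\rho},\qquad
 \ell(c)=\int_c^1\Bigl(\frac{\chi(\rho)}{\chi(c)}-1\Bigr)^{-1/2}d\rho,\qquad
 w(n,\kappa)=\max_{0<c<1}\ell(c)\quad(\kappa<n).
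\end{equation}
We shall see that \(w(n,\kappa)<\pi/(n-\kappa)\). For example,
\(w(2,0)=\max c\operatorname{arccosh}(1/c)\approx0.6627\).

\begin{theorem}\label{thm:gap}
Let \(\kappa\le n\) and \(L>0\). Suppose that either \(\kappa<n\) and
\(L>w(n,\kappa)\), or \(\kappa=n\) and \(L\ge\pi/\sqrt{2n}\). Then every
\(\kappa\)-solution with \(\Per(x)\subset L\Z\) is flat. For every other \(L>0\)
there is a non-flat \(\kappa\)-solution with \(\Per(x)=L\Z\).
\end{theorem}

When \(\kappa\neq0\), the periods are tied to the Lagrangian angle
\(\beta:M\to\R/\pi\Z\), which is constant on each boundary component. This gives
a criterion involving only the boundary, whose range of validity we determine
exactly.

\begin{theorem}\label{thm:angle}
Let \(\kappa_2=2\), and for \(n\ge3\) let \(\kappa_n\in(n/2,n)\) be the unique
solution of \(\kappa\,w(n,\kappa)=\pi\). Let \(\kappa\ne0\). If
\(\kappa<\kappa_n\) or \(\kappa=n=2\), then every \(\kappa\)-solution whose
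Lagrangian angle takes a single value on \(\partial M\) is flat. For all other
\(\kappa\ne0\) this assertion is false.
\end{theorem}

\begin{corollary}\label{cor:connected}
Let \(\kappa\ne0\) and \(\kappa<\kappa_n\); for instance, let \(\kappa=\pm1\).
Then every \(\kappa\)-solution with connected boundary is flat.
\end{corollary}

Thus both the exactness and the capillary hypotheses of \cite{GMY} can be
dropped for shrinkers and expanders, and \(M\) need not be orientable. One would
expect the same in the minimal case. It turns out to be false in every
dimension.

\begin{theorem}\label{thm:minimal}
Let \(n\ge2\), and let \(S\) be a compact connected orientable surface with
nonempty boundary, other than the disk. Then there is a non-flat \(0\)-solution
\(S\times\mathbb T^{n-2}\to\overline{\mathbb B}^{2n}\). If \(S\) has one or two
boundary components, it can be chosen to be an embedding.
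\end{theorem}

Minimal Lagrangian submanifolds of \(\C^n\) are orientable, and disks are
covered by \eqref{eq:GMY}. So for \(n=2\), Theorem~\ref{thm:minimal} lists
exactly the surfaces that carry a non-flat \(0\)-solution. It also shows that
neither the bound on the number of boundary components in \cite{GLMY} nor the
rigidity for connected boundary survives without capillarity. The same
construction shows that Corollary~\ref{cor:connected} needs an upper bound on
\(\kappa\), and that a linear bound is of the right order.

\begin{theorem}\label{thm:shrinker}
For all sufficiently large \(n\), there is a non-flat \((n-\sqrt n)\)-solution
with connected boundary.
\end{theorem}

The connected-boundary problem is therefore settled for
\(\kappa\in\{-1,0,1\}\) in all dimensions. We do not determine the exact set of
\(\kappa\ge\kappa_n\) for which it has a positive answer, nor whether the
examples with three or more boundary components can be embedded.

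For the rigidity results, we map \(M\) to a cylinder by \(|x|^2\) and a
circle-valued primitive of \(\lambda\). Anciaux's profile curves are barriers for
this map, and we slide them as one slides catenoids in the halfspace
theorem~\cite{HM}. For the examples, a torus symmetry (compare \cite{HL,Joyce})
reduces the problem to a scalar Dirichlet problem on a thin slit surface,
together with a period problem in \(SU(2)\). We solve the latter near a
degenerate limit, in the spirit of Traizet~\cite{Traizet}, using a conserved
flux similar to those in~\cite{KKS}.

Section~\ref{sec:prelim} collects the basic identities and computes the periods
of Anciaux's solutions. Theorems~\ref{thm:gap} and~\ref{thm:angle} are proved in
Section~\ref{sec:rigidity}, and Theorems~\ref{thm:minimal}
and~\ref{thm:shrinker} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Let \(x\) be a \(\kappa\)-solution. Put \(\rho=|x|^2\), \(f=\kappa\rho/2\) and
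\(\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle\), and let \(G\) be a
local primitive of \(\lambda\). Then \(\nabla G=Jx^\perp\) and
\(\nabla\rho=2x^\top\), and
\begin{equation}\label{eq:identities}
 \Delta_fG=0,\qquad \Delta_f\rho=2n-2\kappa\rho,\qquad
 |\nabla G|^2+\tfrac14|\nabla\rho|^2=\rho .
\end{equation}
The first identity is \cite[Lemma~2.2]{GMY}, and the second follows from
\(\Delta\rho=2n+2\langle x,H\rangle\).

The Lagrangian angle of a Lagrangian immersion is the argument, modulo \(\pi\),
of \(dz_1\wedge\dots\wedge dz_n\) on a tangent frame. It satisfies
\(H=J\nabla\beta\). Hence the equation \(H+\kappa x^\perp=0\) is equivalent to
\begin{equation}\label{eq:beta}
 d\beta=\kappa\lambda .
\end{equation}
Note also that \(\Per(x)\subset L\Z\) if and only if there is a map
\begin{equation}\label{eq:G}
 G:M\to\R/L\Z,\qquad dG=\lambda,\qquad G|_{\partial M}=0 .
\end{equation}

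We next recall the solutions of Anciaux~\cite{Anciaux}; see also
\cite[Section~4]{GMY}. The map \((s,p)\mapsto r(s)e^{i\varphi(s)}p\), with
\(p\in\mathbb S^{n-1}\subset\R^n\), is Lagrangian and satisfies
\(H+\kappa x^\perp=0\) if
\[
 r'=\cos\Theta,\qquad \varphi'=r^{-1}\sin\Theta,\qquad
 \Theta'=(\kappa r-n/r)\sin\Theta .
\]
Take \(r(0)^2=c\) and \(\Theta(0)=\pi/2\). Then \(r\) is even and
\(\chi(r^2)\sin^2\Theta=\chi(c)\). Call \(c\in(0,1)\) \emph{admissible} if
\(\chi>\chi(c)\) on \((c,1]\). For \(\kappa\le n\) every \(c\) is admissible. For
\(\kappa>n\) the admissible values form the interval \((0,c_*)\), where
\(c_*<n/\kappa\) and \(\chi(c_*)=\chi(1)\).

For admissible \(c\), the function \(r\) increases to \(1\) in finite time, and
the part of the solution up to that time, in both directions, is a non-flat
\(\kappa\)-solution \(x_c\) with two boundary components. For \(s>0\) we have
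\(\lambda=r\sin\Theta\,ds=\frac12\tan\Theta\,d\rho\). Therefore the integral of
\(\lambda\) from one boundary component to the other is \(\ell(c)\), and
\begin{equation}\label{eq:perc}
 \Per(x_c)=\ell(c)\Z .
\end{equation}

\begin{lemma}\label{lem:ell}
The function \(\ell\) is continuous on the admissible interval, and
\(\ell(c)\to0\) as \(c\to0\). Moreover:
\begin{enumerate}
\item[(a)] for \(\kappa<n\), we have \(\ell<\pi/(n-\kappa)\) and \(\ell(c)\to0\)
as \(c\to1\), and \(w(n,\kappa)\) is continuous in \(\kappa\);
\item[(b)] for \(\kappa=n\), we have \(\ell(c)\to\pi/\sqrt{2n}\) as \(c\to1\);
\item[(c)] for \(\kappa>n\), the function \(\ell\) takes the value \(\pi/\kappa\).
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:ell} is \(O((\rho-c)^{-1/2})\), locally uniformly in
\(c\), so \(\ell\) is continuous. For \(\kappa<n\), the substitution
\(\sin^2\Theta=\chi(c)/\chi(\rho)\) gives
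\[
 \ell(c)=2\int_{\Theta_c}^{\pi/2}\frac{\rho}{n-\kappa\rho}\,d\Theta,
 \qquad \sin^2\Theta_c=\frac{\chi(c)}{\chi(1)} .
\]
The integrand is at most \(1/(n-\kappa)\). By dominated convergence, \(\ell\)
extends continuously to \((c,\kappa)\in[0,1]\times(-\infty,n)\), with value \(0\)
at \(c=0,1\). This proves (a).

For \(\kappa\ge n\) and \(\rho_1<n/\kappa\), the same substitution bounds the
contribution of \(\rho\le\rho_1\) by \(\pi\rho_1/(n-\kappa\rho_1)\). The remaining
contribution tends to \(0\) with \(c\). Hence \(\ell(c)\to0\) as \(c\to0\).

If \(\kappa=n\) and \(c\to1\), then
\(\chi(\rho)/\chi(c)-1=\frac n2\bigl((1-c)^2-(1-\rho)^2\bigr)(1+o(1))\) uniformly
on \([c,1]\). This gives (b).

Let \(\kappa>n\), and put \(y=\kappa\rho/n\). Fatou's lemma and the substitution
\(\sin^2\Theta=\chi(1)/\chi(\rho)\) on \([n/\kappa,1]\) give
\[
 \liminf_{c\to c_*}\kappa\ell(c)\ge2\int_{\Theta_0}^{\pi/2}\frac{y}{y-1}\,d\Theta,
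 \qquad \frac{\sin^2\Theta_0}{\sin^2\Theta}=(ye^{1-y})^n .
\]
For \(y>1\) we have \((ye^{1-y})^n\le(ye^{1-y})^2<1-(1-1/y)^2\). Indeed,
\(4\log y+2-2y-\log(2y-1)\) vanishes at \(y=1\) and has derivative
\(-4(y-1)^2/(y(2y-1))\). Thus the lower limit exceeds
\[
 2\int_{\Theta_0}^{\pi/2}\frac{\sin\Theta\,d\Theta}
 {\sqrt{\cos^2\Theta_0-\cos^2\Theta}}=\pi ,
\]
and (c) follows from the intermediate value theorem.
\end{proof}

\section{Period rigidity and the boundary angle}\label{sec:rigidity}

\subsection{The sharp period gap}

\begin{proposition}\label{prop:slide}
If \(\kappa<n\) and \(\Per(x)\subset L\Z\) with \(L>w:=w(n,\kappa)\), then \(x\)
is flat.
\end{proposition}

\begin{proof}
Let \(G\) be as in \eqref{eq:G}. On \(\{G\ne0\}\subset M^\circ\) we regard \(G\)
as a function with values in \((0,L)\). The set \(x^{-1}(0)\) is finite, so we
can choose \(\tau\notin G(x^{-1}(0))\) with
\([\tau-w/2,\tau+w/2]\subset(0,L)\). It suffices to show that \(G\) omits the
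value \(\tau\). For then \(G\) lifts to a function \(M\to(\tau-L,\tau)\) vanishing
on \(\partial M\), and \eqref{eq:GMY} applies.

Suppose that \(G\) takes the value \(\tau\). For \(0<c<1\), let \(R=R_c\) be the
even solution of \(R''=2\chi'(R)/\chi(c)\) with \(R(0)=c\). Then
\(1+\frac14R'^2=\chi(R)/\chi(c)\), so that \(R(\pm\ell(c)/2)=1\) and
\begin{equation}\label{eq:R}
 R''=2\Bigl(\frac nR-\kappa\Bigr)\Bigl(1+\frac{R'^2}4\Bigr).
\end{equation}
Extend \(R_c\) by \(1\) outside \([-\ell(c)/2,\ell(c)/2]\). Consider
\[
 \phi_c=\rho-R_c(G-\tau)\qquad\text{on the compact set }
 \{|G-\tau|\le w/2\}\subset M^\circ .
\]
Its maximum is continuous in \(c\). It is negative for \(c\) near \(1\), because
\(R_c\ge c\). It is positive for small \(c\), because \(\rho>0\) on
\(\{G=\tau\}\). Fix \(c\) for which the maximum is zero, and write
\(\phi=\phi_c\). Since \(\rho<1\) in \(M^\circ\), the maximum is attained in a
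component \(\mathcal O\) of the open set \(\{|G-\tau|<\ell(c)/2\}\).

On \(\mathcal O\), the last identity in \eqref{eq:identities} reads
\[
 \Bigl(1+\frac{R'^2}4\Bigr)|\nabla G|^2=\rho-\langle Z,\nabla\phi\rangle,
 \qquad Z=\tfrac14\nabla\phi+\tfrac12R'\nabla G .
\]
Combining this with \eqref{eq:identities} and \eqref{eq:R}, we find
\[
 \Delta_f\phi=2n-2\kappa\rho-R''|\nabla G|^2
 =-\frac{2n}R\,\phi+2\Bigl(\frac nR-\kappa\Bigr)\langle Z,\nabla\phi\rangle .
\]
As \(\phi\le0\), the strong maximum principle gives \(\phi\equiv0\) on
\(\mathcal O\). Since \(M\) is connected and \(\mathcal O\neq M\), the set
\(\mathcal O\) has a frontier point. That point lies in \(M^\circ\), and there
\(\rho=R(\pm\ell(c)/2)=1\). This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:spectral}
If \(\kappa\le n\) and \(\Per(x)\subset L\Z\) with \(L\ge\pi/\sqrt{2n}\), then
\(x\) is flat.
\end{proposition}

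\begin{proof}
All integrals are taken with the weight \(e^{-f}\). The function \(h=1-\rho\) is
positive in \(M^\circ\), and \(\Delta_fh\le-2nh\) by \eqref{eq:identities}. Barta's
inequality~\cite{Barta}, obtained by testing with \(v^2/h\), gives
\(\int|\nabla v|^2\ge2n\int v^2\) for all \(v\in H^1_0(M)\).

Take \(v=|\sin(\pi G/L)|\), with \(G\) as in \eqref{eq:G}. Multiplying
\(\Delta_fG=0\) by \(\sin(2\pi G/L)\) and integrating gives
\(\int\cos(2\pi G/L)|\nabla G|^2=0\). Hence
\[
 \int|\nabla v|^2=\frac{\pi^2}{L^2}\int v^2|\nabla G|^2\le2n\int v^2\rho .
\]
Since \(\rho<1\) in \(M^\circ\), we get \(v\equiv0\). So \(\lambda=0\), and
\eqref{eq:GMY} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gap}}]
Rigidity follows from Propositions~\ref{prop:slide} and~\ref{prop:spectral}. By
Lemma~\ref{lem:ell}, each remaining \(L\) equals \(\ell(c)\) for some \(c\), and
\eqref{eq:perc} provides the example.
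\end{proof}

\subsection{Rigidity from the boundary angle}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:angle}}]
If \(\beta\) takes a single value on \(\partial M\), then \eqref{eq:beta} gives
\(\Per(x)\subset(\pi/|\kappa|)\Z\). Conversely, if \(\ell(c)=\pi/|\kappa|\), then
\(x_c\) has the same angle modulo \(\pi\) on both boundary components. Hence, for
\(\kappa<n\), Theorem~\ref{thm:gap} shows that the assertion holds if and only if
\[
 W(\kappa):=|\kappa|\,w(n,\kappa)<\pi .
\]
By Lemma~\ref{lem:ell}(a), this is so whenever \(\kappa\le n/2\). The assertion
fails for \(\kappa>n\) by Lemma~\ref{lem:ell}(c). If \(n=2\) and
\(0<\kappa\le2\), it holds by Proposition~\ref{prop:spectral}.

Let \(n\ge3\). For \(\kappa=n\), we have \(\kappa\ell(c)\to\pi\sqrt{n/2}>\pi\) as
\(c\to1\), so the assertion fails. For \(0<\kappa\le n\) and \(y_0=\kappa c\),
\[
 \kappa\ell(c)=\int_{y_0}^{\kappa}
 \Bigl(\frac{y^ne^{-y}}{y_0^ne^{-y_0}}-1\Bigr)^{-1/2}dy .
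\]
For fixed \(y_0\), this is continuous and strictly increasing in \(\kappa\).
Therefore the continuous function \(W\) is strictly increasing on \((0,n)\) and
exceeds \(\pi\) near \(n\). It takes the value \(\pi\) at exactly one point
\(\kappa_n\in(n/2,n)\), and the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:connected}}]
By \eqref{eq:beta} and the Legendrian condition, \(\beta\) is locally constant on
\(\partial M\). Now apply Theorem~\ref{thm:angle}.
\end{proof}

\begin{remark}
If \(M\) is orientable, then \(\beta\) is defined modulo \(2\pi\), and a connected
boundary gives \(\Per(x)\subset(2\pi/|\kappa|)\Z\). In that case
Corollary~\ref{cor:connected} holds for \(0<\kappa\le2n/3\), by
Proposition~\ref{prop:slide}. When \(n\le8\) it holds for \(0<\kappa\le n\), by
Proposition~\ref{prop:spectral}.
\end{remark}

\section{Examples with non-capillary Legendrian boundary}\label{sec:examples}

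\subsection{Reduction to a scalar equation}

Let \(\kappa<n\), \(\delta=1-\kappa/n\) and \(\gamma=n\delta^2/2\). For \(u\) near
\(0\), define
\begin{equation}\label{eq:AB}
 r=(1+\delta u)^{-1/2},\quad A=r^{-n}e^{\kappa(r^2-1)/2},\quad B=1+u,
 \qquad\text{so that}\quad \frac{A'}{AB}=\frac{\gamma}{(1+\delta u)^2}.
\end{equation}
For a function \(u(s,t)\), consider the equation
\begin{equation}\label{eq:PDE}
 (B_s/A)_s+(A_t/B)_t+4AB=0
\end{equation}
and the one-forms
\[
 \sigma_1=B\,dt,\qquad \sigma_2=A\,ds,\qquad
 \sigma_3=P_1\,ds+P_2\,dt:=\frac{A_t}{2B}\,ds-\frac{B_s}{2A}\,dt .
\]
For \(n=2\) and \(\kappa=0\), equation \eqref{eq:PDE} is Liouville's equation for
\(\log B\). Give \(\mathfrak{su}(2)\) the oriented orthonormal basis
\(e_1=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)\),
\(e_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\),
\(e_3=e_1e_2\).

We always have \(d\sigma_1=-2\sigma_2\wedge\sigma_3\) and
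\(d\sigma_2=-2\sigma_3\wedge\sigma_1\), and \eqref{eq:PDE} says that
\(d\sigma_3=-2\sigma_1\wedge\sigma_2\). A solution of \eqref{eq:PDE} therefore
determines, locally and up to left translation, a map \(q\) into \(SU(2)\) with
\[
 q^{-1}dq=\mathcal A:=\sigma_1e_1+\sigma_2e_2+\sigma_3e_3 .
\]
The frame \(E_j=qe_jq^{-1}\) satisfies
\begin{equation}\label{eq:frame}
 dE_1=2(\sigma_3E_2-\sigma_2E_3),\qquad dE_2=2(\sigma_1E_3-\sigma_3E_1).
\end{equation}
Let \(a(u),b(u)\) solve \(a'=-bA'/B\) and \(b'=-a/A\), with \(a(0)=0\) and
\(b(0)=1\). By \eqref{eq:frame}, both \((aE_1)_t\) and \((bE_2)_s\) equal
\(-(bA_t/B)E_1-(aB_s/A)E_2\). Thus the form
\begin{equation}\label{eq:J}
 \mathcal J=aE_1\,ds+bE_2\,dt
\end{equation}
is closed. It pulls back to zero on horizontal segments on which \(u=0\).

Let \(T=\{(\tau_0,\tau_3,\dots,\tau_n)\in U(1)^{n-1}:
\tau_0^2\tau_3\cdots\tau_n=1\}\) for \(n\geq3\), and \(T=\{1\}\) for \(n=2\). In
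both cases \(T\cong\mathbb T^{n-2}\).

\begin{lemma}\label{lem:reduction}
Let \(u\) solve \eqref{eq:PDE}, let \(z\) be the first column of \(q\), and put
\(\beta=2\kappa t/(n-\kappa)\). Then
\begin{equation}\label{eq:x}
 x(s,t,\tau)=\frac r{\sqrt n}\,e^{i\beta/n}
 \bigl(\sqrt2\,\tau_0z,\tau_3,\dots,\tau_n\bigr),\qquad\tau\in T,
\end{equation}
is a Lagrangian immersion with \(|x|=r\), \(\lambda=\frac2{n-\kappa}\,dt\) and
\(H+\kappa x^\perp=0\).
\end{lemma}

\begin{proof}
We have \(\bar z\cdot dz=i\sigma_1\) and
\(\eta:=z_1dz_2-z_2dz_1=\sigma_2-i\sigma_3\). Hence
\[
 \lambda=\frac{r^2}n(2\sigma_1+d\beta)=\frac2{n-\kappa}\,dt .
\]
This form is closed, so \(x\) is Lagrangian. On the kernel of \(dx\), the forms
\(du\) and \(\lambda\) vanish, hence so do \(dt\), \(d\tau\) and \(dz\). Thus
\begin{equation}\label{eq:imm}
 x\text{ is an immersion wherever }du,dt,\sigma_2,\sigma_3
 \text{ span the cotangent plane.}
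\end{equation}

Write \(x=(x_1,\dots,x_n)\) in complex coordinates. The vector
\((y_1,y_2)=(x_3\cdots x_n)^{1/2}(x_1,x_2)\) is a constant multiple of
\(r^{n/2}e^{i\beta/2}z\). Therefore
\[
 dx_1\wedge\dots\wedge dx_n
 =dy_1\wedge dy_2\wedge\bigwedge_{j\ge3}\frac{dx_j}{x_j}
 =\text{const}\cdot d(r^ne^{i\beta}\eta)\wedge
 \bigwedge_{j\ge3}\frac{d\tau_j}{\tau_j}.
\]
The real part of \(e^{-i\beta}d(r^ne^{i\beta}\eta)\) is
\[
 d(r^n\sigma_2)+r^nd\beta\wedge\sigma_3
 =\Bigl((r^nA)'+\frac{\kappa}{n-\kappa}\,\frac{r^nA'}B\Bigr)u_t\,dt\wedge ds,
\]
which vanishes by \eqref{eq:AB}. So the Lagrangian angle is \(\beta\) up to a
constant, and \eqref{eq:beta} holds.
\end{proof}

\subsection{The Dirichlet problem on a slit surface}

We let a parameter \(\eps\) tend to \(0\) in one of two regimes:
\[
 \text{(M)}\quad \kappa=0,\ n\text{ fixed};\qquad\qquad
 \text{(S)}\quad \kappa=n-\sqrt n,\ \ \eps=\pi/(\sqrt n-1),\ \ n\to\infty .
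\]
In each regime \(\gamma\) is fixed, and by \eqref{eq:AB} each derivative of \(A\)
is uniformly bounded near \(u=0\). Fix an integer \(m\ge1\). All estimates below
are uniform in \(\eps\) and in the parameters
\[
 (c,l)=(c_1,\dots,c_{m-1},l_1,\dots,l_m)\in
 \mathcal P=[-\tfrac1{10},\tfrac1{10}]^{2m-1}.
\]

Take the rectangles \([s_-,s_++l_k]\times[(k-1)\eps,k\eps]\), \(1\le k\le m\),
and glue the \(k\)th to the \((k+1)\)st along \(s\le c_k\). The result is a disk
\(D\) with \(m-1\) horizontal slits, which start at the \emph{tips}
\((c_k,k\eps)\). Let \(I_0\) be the left end of \(D\), let \(I_1,\dots,I_m\) be
its right ends, and let \(p_k\) be the midpoint of \(I_k\). We form a surface
\(S\) by gluing \(D\) to a second copy \(D'\) along all the \(I_k\), in one of two
ways. Let \(\iota\) be the involution exchanging the copies.

\smallskip
\emph{Twisted type.} Here \(s_+=\pi/4\) and \(s_-\in\{-3\pi/4,-\pi/4\}\), and each
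\(I_k\) is glued to its copy upside down. Near \(I_k\), the map \(\iota\) is the
half-turn about \(p_k\). Thus \(S\) is a double cover of a disk branched at
\(m+1\) points. It has genus \(\lfloor m/2\rfloor\), with one boundary component
for even \(m\) and two for odd \(m\).

\emph{Planar type.} Here \(s_\pm=\pm\pi/2\), and each \(I_k\) is glued to its copy
by the identity. Near \(I_k\), the map \(\iota\) is the reflection in \(I_k\). Now
\(S\) has genus \(0\) and \(m+1\) boundary components.

\smallskip
In both cases \(ds\) and \(dt\) extend to \(S\), the boundary \(\partial S\) is
horizontal, and \(t\) is well defined modulo \(\eps\).

Put \((X,Y)=(s,t)/\eps\) and \(\zeta=X+iY/\sqrt\gamma\). Near a tip we use the
coordinate \(\xi=(\zeta-\zeta_{\rm tip})^{1/2}\), which ranges over a half-disk.
Different slits are at distance at least \(1\) in the coordinates \((X,Y)\). So
\(S\) is covered by disks and half-disks of fixed size in \(\zeta\) or \(\xi\),
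and we define H\"older norms as suprema over these charts.

\begin{lemma}\label{lem:PDE}
For small \(\eps\), equation \eqref{eq:PDE} has an \(\iota\)-invariant solution
\(u=\eps^2U\) on \(S\), depending continuously on \((c,l)\), with \(u=0\) on
\(\partial S\) and \(u>0\) inside. It has the following properties.
\begin{enumerate}
\item[(a)] \(\|U\|_{C^{1,1/2}}\le C\), and the inner normal derivative of \(U\)
in the boundary charts is at least \(1/C\).
\item[(b)] On any part of \(D\) where \(\min_j|s-c_j|\) is bounded below,
\(U-\frac2\gamma(Y-Y_-)(Y_+-Y)\to0\) uniformly. Here \([Y_-,Y_+]\) is the maximal
vertical segment of \(D\) through the point.
\item[(c)] There is a smooth structure on \(S\), equal to the flat one away from
the tips, in which \(u,ds,dt,\sigma_3\) are smooth up to the boundary and
\(du\wedge\sigma_3\ne0\) at the tips.
\end{enumerate}
\end{lemma}

\begin{proof}
With \(A,B\) evaluated at \(\eps^2U\), the equation is
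\begin{equation}\label{eq:scaled}
 \Delta_\zeta U=U_{XX}+\gamma U_{YY}
 =-4AB+\bigl((1-1/A)U_X\bigr)_X+\bigl((\gamma-A'/B)U_Y\bigr)_Y .
\end{equation}
We first note that the solution of \(\Delta_\zeta v=h+\dv F\),
\(v|_{\partial S}=0\), satisfies
\begin{equation}\label{eq:linear}
 \|v\|_{C^{1,1/2}}\le C(\|h\|_{L^\infty}+\|F\|_{C^{1/2}}),
\end{equation}
where \(F\) is measured in the charts as a one-form. Indeed, in the coordinates
\((X,Y)\) every vertical segment has length at most \(m\) and ends on
\(\partial S\), so the Poincar\'e inequality holds uniformly. Test the equation
with \(e^{-\vartheta d}v\), where \(d\) is the distance from a given point and
\(\vartheta>0\) is small and fixed. Since areas of balls grow at most linearly,
this bounds \(v\) in \(L^2\) on every chart. The local Schauder estimates
\cite[Section~8.11]{GT} then give \eqref{eq:linear}.

In a \(\zeta\)-chart, the divergence terms in \eqref{eq:scaled} have the form
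\(\dv(\mathcal B\nabla U)\), where \(\mathcal B\) is a smooth function of
\(\eps^2U\) vanishing at \(0\). In a \(\xi\)-chart, \(\mathcal B\) is conjugated by
the rotation through \(\arg\xi\). It remains Lipschitz, since
\(|U|\le C\|U\|_{C^1}|\xi|\). Thus, on bounded sets of \(C^{1,1/2}\) functions
vanishing on \(\partial S\), the maps \(U\mapsto\mathcal B\nabla U\in C^{1/2}\) and
\(U\mapsto AB-1\in L^\infty\) vanish at \(0\) and have Lipschitz constant
\(O(\eps^2)\). By \eqref{eq:linear} and the contraction principle, there is a
unique solution in a fixed ball of \(C^{1,1/2}\).

Uniqueness gives \(\iota\)-invariance. Together with compactness in \(C^1\), it
also gives continuity in \((c,l)\), nearby surfaces being identified by maps that
are translations near the tips. Positivity follows from the strong maximum
principle, because \(AB>0\).

As \(\eps\to0\), the functions \(U\) subconverge in \(C^1\) on charts to
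nonnegative solutions of \(\Delta_\zeta U=-4\) vanishing on the boundary. Hopf's
lemma for these limits gives the lower bound in (a). In the situation of (b), the
limit is a bounded solution on the full strip \(\R\times[Y_-,Y_+]\) with zero
boundary values, so it is the stated polynomial.

For (c), put \(K=(AA'/B)^{1/2}\) and \(\Phi=\frac12(A'/AB)^{1/2}\). Consider the
conformal structure with \(*ds=K^{-1}dt\) and \(*dt=-K\,ds\). Then
\begin{equation}\label{eq:star}
 \sigma_3=-\Phi*du .
\end{equation}
In a \(\xi\)-chart this structure is Lipschitz, as above, and it is the standard
one on the diameter. Extend it by reflection. The Korn--Lichtenstein theorem
(see~\cite{Chern}) gives a \(C^{1,1/2}\) isothermal coordinate, in which we may
take the reflection to be complex conjugation. In this coordinate \(u\) and \(t\)
are \(C^{1,1/2}\), are constant on the diameter, and satisfy
\[
 \dv(\Phi\nabla u)=-2ABK^{-1}|\nabla t|^2,\qquad \dv(K^{-1}\nabla t)=0 .
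\]
If \(u,t\in C^{j,1/2}\), then \(\Delta u,\Delta t\in C^{j-1,1/2}\). By induction,
\(u\) and \(t\) are smooth up to the diameter, and hence so are \(ds\) and
\(\sigma_3\). The same argument applies in the \(\zeta\)-charts. We use the
isothermal coordinates as charts at the tips. Finally,
\(du\wedge\sigma_3=-\Phi\,du\wedge*du\ne0\) at the tips by (a).
\end{proof}

By (a), we have \(|P_1|+|P_2|\le C\eps(1+d^{-1/2})\), where \(d\) is the distance
to the tips in the coordinates \((X,Y)\). Hence, along a horizontal or vertical
segment of length \(\Lambda\) in the coordinates \((s,t)\),
\begin{equation}\label{eq:sigma3}
 \int|\sigma_3|\le C\eps(\Lambda+\eps).
\end{equation}
Also by (a),
\begin{equation}\label{eq:hopf}
 P_1\ge\eps/C\ \text{ on the upper side of each slit},\qquad
 P_1\le-\eps/C\ \text{ on the lower side}.
\end{equation}

\subsection{The period problem}

Define \(q\) on the disk \(D\) by \(q^{-1}dq=\mathcal A\) and
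\(q(p_0)=\exp(s_-e_2)\). By \eqref{eq:sigma3},
\begin{equation}\label{eq:q0}
 q=\exp(se_2)+O(\eps).
\end{equation}
So, up to \(O(\eps)\), we have \(E_2=e_2\), \(E_1=\cos2s\,e_1-\sin2s\,e_3\) and
\(E_3=\sin2s\,e_1+\cos2s\,e_3\).

\begin{proposition}\label{prop:period}
For small \(\eps\) there are parameters \(c=o(1)\), \(l=O(\eps)\) such that \(q\)
extends to a smooth map \(S\to SU(2)/\{\pm1\}\) with \(q^{-1}dq=\mathcal A\). If
\(s_+-s_-=\pi\), it extends to a map \(S\to SU(2)\).
\end{proposition}

\begin{proof}
\textbf{The closing condition.}
Let \(e_*=e_3\) for the twisted type and \(e_*=e_1\) for the planar type. Then
\(\iota^*\mathcal A=e_*\mathcal Ae_*^{-1}\). Since \(\iota\) fixes \(p_k\), the
continuation of \(q\) across \(I_k\) is given by
\begin{equation}\label{eq:sym}
 q\circ\iota=N_k\,q\,e_*^{-1},\qquad N_k=q(p_k)e_*q(p_k)^{-1}.
\end{equation}
It therefore suffices to arrange that \(N_k=\pm N_0\) for all \(k\). By
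\eqref{eq:q0}, the sign is then \(+\) if \(s_+-s_-=\pi\).

Let \(Q_k=\int_{I_k}\mathcal J\), with \(I_k\) oriented upwards. Then
\(Q_k=|I_k|(e_2+O(\eps))\), and \(Q_0=Q_1+\dots+Q_m\) by Stokes' theorem. By
\eqref{eq:sym}, the function \(\langle E_2,N_k\rangle\) is odd under \(\iota\)
near \(I_k\). Hence
\begin{equation}\label{eq:perp}
 \langle Q_k,N_k\rangle=0,\qquad0\le k\le m .
\end{equation}
Put \(V=Q_0\times N_0/|Q_0|\), and define continuous functions on \(\mathcal P\)
by
\[
 F_k=\eps^{-2}\langle Q_1+\dots+Q_k,N_0\rangle\quad(1\le k<m),\qquad
 \widetilde F_k=\langle N_k,V\rangle\quad(1\le k\le m).
\]
Suppose that all of them vanish. Using \eqref{eq:perp} for \(k=0\), we get
\(\langle Q_k,N_0\rangle=0\) for every \(k\), including \(k=m\). The unit vectors
\(N_k\) and \(N_0\) are then both orthogonal to the independent vectors \(Q_k\) and
\(V\). So \(N_k=\pm N_0\), as required.

\medskip\noindent
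\textbf{The limit \(\eps\to0\).}
For both types, \eqref{eq:q0} gives
\begin{equation}\label{eq:Ftilde}
 \widetilde F_k=\sin2(s_++l_k-s_-)+O(\eps)=\pm\sin2l_k+O(\eps).
\end{equation}
Stokes' theorem on the union of the first \(k\) rectangles gives
\begin{equation}\label{eq:stokes}
 Q_1+\dots+Q_k=\int_0^{k\eps}(bE_2)(s_-,t)\,dt
 +\int_{s_-}^{c_k}(aE_1)(s,k\eps)\,ds .
\end{equation}

For \(s<c_k\), let \([Y_-,Y_+]\) be the maximal vertical segment through
\((s,k\eps)\), and put \(\Pi_k(s)=(k-Y_-)(Y_+-k)\). Put \(\Pi_k(s)=0\) for
\(s\ge c_k\). This is a nonincreasing step function with
\(\Pi_k(s_-)=k(m-k)\). Thus \(\mu_k=-d\Pi_k\) is a positive measure of mass
\(k(m-k)\). It is supported on \(\{c_j:c_j\le c_k\}\) and has an atom at \(c_k\).
Since \(a=-\gamma u+O(u^2)\), Lemma~\ref{lem:PDE}(a) and (b) show that
\(\eps^{-2}a(s,k\eps)+2\Pi_k(s)\to0\) in \(L^1(s_-,c_k)\), uniformly on
\(\mathcal P\).

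For the twisted type, \eqref{eq:frame} gives
\(\langle E_2,N_0\rangle=2t-m\eps+O(\eps^2)\) on \(I_0\), while
\(\langle E_1,N_0\rangle=-\sin2(s-s_-)+O(\eps)\) on \(D\). By \eqref{eq:stokes},
\[
 F_k\to-k(m-k)+2\int_{s_-}^{c_k}\Pi_k(s)\sin2(s-s_-)\,ds
 =-\int\cos2(s-s_-)\,d\mu_k .
\]
For the planar type, \(\langle E_2,N_0\rangle=O(\eps^2)\) on \(I_0\) and
\(\langle E_1,N_0\rangle=\cos2(s-s_-)+O(\eps)\) on \(D\), so
\[
 F_k\to-2\int_{s_-}^{c_k}\Pi_k(s)\cos2(s-s_-)\,ds=-\int\sin2(s-s_-)\,d\mu_k .
\]
For each of our choices of \(s_-\), we conclude that \(F_k\to\pm f_k(c)\)
uniformly on \(\mathcal P\), where
\[
 f_k(c)=\int\sin2s\,d\mu_k(s).
\]

\medskip\noindent
\textbf{The degree argument.}
Let \(c\ne0\). If \(\min_jc_j<0\), choose \(k\) attaining the minimum. Otherwise
choose \(k\) attaining the maximum. In both cases \(c_kf_k(c)>0\), by the
description of \(\mu_k\). Hence the straight-line homotopy from the identity to
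the continuous map
\[
 (c,l)\mapsto(f_1(c),\dots,f_{m-1}(c),\sin2l_1,\dots,\sin2l_m)
\]
vanishes only at the origin. For small \(\eps\), the map \((F,\widetilde F)\)
therefore has degree \(\pm1\) on \(\mathcal P\), and so it has a zero. Its zeros
tend to the origin as \(\eps\to0\), and \(l=O(\eps)\) by \eqref{eq:Ftilde}.
\end{proof}

\subsection{Immersed examples}

Fix the parameters given by Proposition~\ref{prop:period}. In regime (M) we have
\(\beta=0\). In regime (S) we have \(\beta=2\pi t/\eps\), so \(e^{i\beta/n}\) is
defined on \(S\) up to an \(n\)th root of unity. If \(s_+-s_-=\pi/2\), which we
allow only for \(n\ge3\), then \(z\) is defined up to sign. Both ambiguities are
absorbed by translations in \(T\).

The local maps \eqref{eq:x} thus fit together on a principal \(T\)-bundle \(M\)
over \(S\). This bundle is trivial, because \(T\) is connected and \(S\) retracts
onto a graph. The map \(x\) is smooth by Lemma~\ref{lem:PDE}(c). It is an
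immersion by \eqref{eq:imm}, which applies at the tips because
\(du\wedge\sigma_3\neq0\) there. We have \(|x|=1\) on \(\partial M\) and \(|x|<1\)
inside. The form \(\lambda=\frac2{n-\kappa}dt\) pulls back to zero on
\(\partial M\) but does not vanish identically. By Lemma~\ref{lem:reduction},
\(x\) is a non-flat \(\kappa\)-solution on \(S\times\mathbb T^{n-2}\).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:shrinker}}]
Use regime (S) and the twisted type with \(m=2\).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:minimal}, immersions}]
Use regime (M). The planar type gives all surfaces of genus \(0\) other than the
disk. The twisted type gives all other surfaces with one or two boundary
components.

A surface of genus \(g\ge1\) with \(h\ge3\) boundary components covers the
one-holed torus, so we may pull back the example with \(m=2\). To see this, let
the two generators of the fundamental group act on \(\{1,\dots,2g+h-2\}\) by the
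cyclic shift and by the involution reversing \(\{1,\dots,2g-1\}\). Their
commutator consists of two \(g\)-cycles and \(h-2\) further fixed points. The
associated connected cover has \(h\) boundary components and Euler characteristic
\(2-2g-h\).
\end{proof}

\subsection{Embeddedness}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:minimal}, embeddings}]
Use regime (M) and the twisted type, with \(s_-=-3\pi/4\) if \(n=2\) and
\(s_-=-\pi/4\) if \(n\ge3\). Suppose that \(x\) is not injective for a sequence
\(\eps\to0\). By \eqref{eq:x}, there are points \(p\ne p'\) of \(S\) with
\(u(p)=u(p')\) and \(q(p)=q(p')\), the latter up to sign if \(n\ge3\).

By \eqref{eq:q0} and \eqref{eq:sym}, the images of \(D\) and \(D'\) under \(q\)
are \(O(\eps)\)-close to the arcs \(\exp(se_2)\) with \(s\in[s_-,s_+]\) and
\(s\in[2s_--s_+,s_-]\). Together these arcs go exactly once around a great
circle, or around its quotient by \(\pm1\) if \(n\ge3\). Prolong the ends of \(D\)
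slightly into \(D'\), and apply \(\iota\) if necessary. We may then assume that
\[
 p,p'\in D,\qquad s(p)\le\pi/4+O(\eps),\qquad s(p')=s(p)+O(\eps),\qquad
 q(p)=q(p').
\]

Let \(\psi=\langle E_2,E_1(p)\rangle\), so that \(\psi(p)=\psi(p')\). In the region
\(s=s(p)+O(\eps)\), equations \eqref{eq:frame} and \eqref{eq:q0} give
\begin{equation}\label{eq:dpsi}
 d\psi=-2(1+O(\eps))\,\sigma_3+O(\eps)\,dt .
\end{equation}
By \eqref{eq:sigma3}, the function \(\psi\) varies by \(O(\eps^2)\) along any
horizontal or vertical segment in this region.

Let \([\,\cdot\,]\) denote the upper value minus the lower value on the \(k\)th
slit. Integrating \(\partial_sE_2=-2P_1E_1\) from the tip along both sides gives,
for \(s>c_k\) in the same region,
\begin{equation}\label{eq:jump}
 [\psi](s)=-2\int_{c_k}^s\bigl[P_1\langle E_1,E_1(p)\rangle\bigr](s')\,ds'
 \le-\eps\,(s-c_k)/C .
\end{equation}
To check the inequality, note that
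\(\langle E_1,E_1(p)\rangle=\cos2(s'-s(p))+O(\eps)\). This is at least \(1/3\) for
\(s-s'\le\pi/6\). It is at least \(-o(1)\) on the whole range, because
\(c_k=o(1)\). Now use \eqref{eq:hopf}, and bound any negative part by
\eqref{eq:sigma3}.

Move from \(p'\) horizontally to the abscissa \(s(p)\), and then vertically to
\(p\), jumping across slits. All the jumps of \(\psi\) have the same sign, and
their sum is \(O(\eps^2)\). By \eqref{eq:jump}, we have \(s(p)-c_k=O(\eps)\) for
every slit crossed. Going around the tips instead, we join \(p'\) to \(p\) in
\(D\) by a bounded number of segments of length \(O(\eps)\). Integrating
\(q^{-1}dq=\mathcal A\) along this path yields
\[
 0=q(p')^{-1}q(p)-1=(t(p)-t(p'))\,e_1+(s(p)-s(p'))\,e_2+O(\eps^2).
\]
So the coordinates \((s,t)\) of the two points differ by \(O(\eps^2)\). After
passing to a subsequence, one of two cases occurs.

\emph{The points stay at distance at least \(\eps/C\) from the tips.} Along the
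straight segment between them, \(\mathcal A=e_1dt+e_2ds+O(\eps)\). If the points
are not separated by a slit, this gives \(q(p)\ne q(p')\). If they are on opposite
sides of a slit, then \(\psi\) varies by \(O(\eps^3)\) along the segment by
\eqref{eq:dpsi}, but jumps by at least \(\eps^2/C\) by \eqref{eq:jump}. Both
conclusions are impossible.

\emph{The points are at distance \(o(\eps)\) from a tip.} Then both lie in a
half-disk \(|\xi|\le o(1)\). There \(dY=o(1)\). By \eqref{eq:dpsi} and
\eqref{eq:star}, the differential of \((U,\eps^{-2}\psi)\) in the coordinate
\(\xi\) is \((dU,\sqrt\gamma*dU)+o(1)\). By Lemma~\ref{lem:PDE}(a), it differs by
\(o(1)\) from a constant matrix with uniformly bounded inverse. The half-disk is
convex, so \((u,\psi)\) is injective on it. This contradicts \(p\ne p'\).

Hence \(x\) is an embedding for all small \(\eps\).
\end{proof}

\begin{thebibliography}{99}

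\bibitem{Anciaux}
H. Anciaux,
Construction of Lagrangian self-similar solutions to the mean curvature flow in
\(\C^n\), \textit{Geom. Dedicata} \textbf{120} (2006), 37--48.

\bibitem{Barta}
J. Barta,
Sur la vibration fondamentale d'une membrane,
\textit{C. R. Acad. Sci. Paris} \textbf{204} (1937), 472--473.

\bibitem{Chern}
S.-S. Chern,
An elementary proof of the existence of isothermal parameters on a surface,
\textit{Proc. Amer. Math. Soc.} \textbf{6} (1955), 771--782.

\bibitem{FS}
A. Fraser and R. Schoen,
Uniqueness theorems for free boundary minimal disks in space forms,
\textit{Int. Math. Res. Not. IMRN} \textbf{2015} (2015), 8268--8274.

\bibitem{GLMY}
D. Gao, Y. Luo, H. Ma and J. Yin,
Classification of compact Lagrangian self-similar submanifolds with Legendrian
capillary boundary in the unit ball, arXiv:2608.14431.

\bibitem{GMY}
D. Gao, H. Ma and Z. Yao,
Relative Liouville rigidity for Lagrangian self-similar submanifolds with
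Legendrian boundary, arXiv:2606.24683.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{HL}
R. Harvey and H. B. Lawson, Jr.,
Calibrated geometries, \textit{Acta Math.} \textbf{148} (1982), 47--157.

\bibitem{HM}
D. Hoffman and W. H. Meeks, III,
The strong halfspace theorem for minimal surfaces,
\textit{Invent. Math.} \textbf{101} (1990), 373--377.

\bibitem{Joyce}
D. Joyce,
\(U(1)\)-invariant special Lagrangian 3-folds. I. Nonsingular solutions,
\textit{Adv. Math.} \textbf{192} (2005), 35--71.

\bibitem{KKS}
N. Korevaar, R. Kusner and B. Solomon,
The structure of complete embedded surfaces with constant mean curvature,
\textit{J. Differential Geom.} \textbf{30} (1989), 465--503.

\bibitem{LWW}
M. Li, G. Wang and L. Weng,
Lagrangian surfaces with Legendrian boundary,
\textit{Sci. China Math.} \textbf{64} (2021), 1589--1598.

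\bibitem{LS}
Y. Luo and L. Sun,
Rigidity theorems for minimal Lagrangian surfaces with Legendrian capillary
boundary, \textit{Adv. Math.} \textbf{393} (2021), Paper No. 108124.

\bibitem{Nitsche}
J. C. C. Nitsche,
Stationary partitioning of convex bodies,
\textit{Arch. Ration. Mech. Anal.} \textbf{89} (1985), 1--19.

\bibitem{Traizet}
M. Traizet,
An embedded minimal surface with no symmetries,
\textit{J. Differential Geom.} \textbf{60} (2002), 103--153.

\end{thebibliography}
\end{document}
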